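# Are z-statistics in multi-armed bandits too small or too large?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shin, Ramdas and Rinaldo (2019) proved that a monotonicity property of a bandit experiment determines the sign of the bias of the sample mean. We show that the same property orders the entire distribution of the standardized error. Under a monotonically decreasing strategy, the z-statistic of a Gaussian arm is stochastically smaller than a standard normal variable. The same holds asymptotically for every arm with finite variance, with no stability assumption on the number of pulls. Under a third moment, the error at each fixed threshold has the optimal Berry–Esseen order. We also prove that the fixed-sample Chernoff bound survives unchanged on one side, and that the sign of the bias extends to all monotone U-statistics. Increasing strategies give the mirror statements.

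## 1 Introduction

After a multi-armed bandit (MAB) experiment, an analyst typically reports a sample mean $\hat\mu$ and a bound such as $\hat\mu-1.645\,\hat\sigma/\sqrt N$, where $N$ is the number of pulls of the arm. Since $N$ depends on the rewards, the usual justification of this bound does not apply.

Theorem 7 of Shin, Ramdas and Rinaldo (2019) says that $\hat\mu$ is biased downward for "monotonically decreasing" strategies, such as optimistic sampling up to a fixed horizon. It is biased upward for "monotonically increasing" ones, such as lil'UCB. An inequality for the mean does not say how often a confidence bound fails.

We prove that, under the same hypothesis, one tail of $\sqrt N(\hat\mu-\mu)/\sigma$ obeys the classical bounds. The sample size may remain random at every scale, and no central limit theorem need hold. Thus the ordinary lower confidence bound is justified for decreasing strategies, and the ordinary upper bound for increasing ones.

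**Related work and our contributions.** The sign of the bias was found by Starr and Woodroofe (1968) for boundary crossing, and by Nie et al. (2018) for adaptive sampling. Shin et al. (2019) unified these results. The strongest extension we know of is Shin et al. (2020), which allows general conditioning events and averages of any monotone function of one reward. These results all concern the expected empirical distribution. Theorem 4(a) contains them, and our other results control tail probabilities.

For arbitrary strategies, Shin et al. (2021) bound the normalized risk at the cost of a factor $\log N$ or $\log\log N$. Theorem 4(b) removes this factor on one side for monotone strategies.

Normal approximations at random sample sizes usually require *stability*, meaning that $N$ is asymptotically deterministic (Anscombe, 1952; Kalvit and Zeevi, 2021; Khamaru and Zhang, 2024). For stable index algorithms, Wang, Chen and Lu (2026) compute the leading bias. For tied Gaussian arms they also find that the type I error against upper alternatives is asymptotically deflated. Han (2026) shows that Thompson sampling with tied arms is unstable and has a non-Gaussian limit. In two-stage clinical trials, certain increases of the sample size after a promising interim result are known to preserve the level of the z-test (Chen, DeMets and Lan, 2004; Broberg, 2013). Our main result, Theorem 3, applies to every monotone strategy, stable or not, with any number of stages.

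Section 2 fixes the model, Section 3 states the results, and Section 4 applies them to specific algorithms. The proofs are in the Appendix.

## 2 The stochastic MAB framework

We use the tabular model of Shin et al. (2019). There are $K$ arms, and the $i$-th pull of arm $k$ returns $X^*_{i,k}\sim P_k$. All entries are independent of each other and of the algorithm's random seeds. Given the table and the seeds, the pulls, the stopping time $\mathcal T$ and the chosen arm $\kappa$ are deterministic.

Fix an arm $k$. Write $X_i=X^*_{i,k}$, and let $W$ consist of the other columns and the seeds. Let $N=N_k(\mathcal T)$ be the number of pulls of this arm, and $\hat\mu=N^{-1}\sum_{i\le N}X_i$. Let $C$ be an event determined by the seeds and the observed data, such as $\{\kappa=k\}$ or the whole space. We assume that $\mathbb P(C)>0$ and that $1\le N<\infty$ on $C$.

**Definition 1** (Shin et al., 2019, 2020). The strategy is *monotonically decreasing* (respectively *increasing*) if $\mathbf 1_C/N$ is a nonincreasing (respectively nondecreasing) function of each $X_i$, with everything else held fixed.

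Assuming $N<\infty$ costs nothing, since replacing $C$ by $C\cap\{N<\infty\}$ does not change $\mathbf 1_C/N$.

Let $\mu$ be the mean of $P_k$. When its variance $\sigma^2$ is finite and positive, put $\xi=(X_1-\mu)/\sigma$ and
$$
Z=\frac{\sqrt N(\hat\mu-\mu)}{\sigma},\qquad \rho=\mathbb E|\xi|^3,\qquad \ell(n)=\mathbb E\Big[\xi^2\min\Big(1,\frac{|\xi|}{\sqrt n}\Big)\Big].
$$
Then $\ell(n)\downarrow0$ and $\ell(n)\le\rho/\sqrt n$. We write $G$ for a standard normal variable and $\bar\Phi(z)=\mathbb P(G\ge z)$.

## 3 The direction of the error under adaptive sampling, stopping and choosing

### 3.1 Examples of what monotonicity cannot give

Both examples have one arm, and $C$ is the whole space.

**Example 1 (only one tail can be controlled).** Stop at the first $n\ge m$ at which the z-statistic is at most $-t$. This time is finite by the law of the iterated logarithm. Raising a reward can only delay it, so the strategy is monotonically decreasing. Yet $Z\le -t$ almost surely, however large $m$ and $t$ are. The mirror rule gives $Z\ge t$, so the upper tail cannot be bounded without a hypothesis on the strategy.

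For a fixed sample size $n$, let $p_n$ be the exact upper-tail p-value. It is the probability that a fresh sum of $n$ draws from $P_k$ is at least $X_1+\dots+X_n$.

**Example 2 (exact p-values can fail).** Let the rewards be $0,1,3$ with probabilities $\frac12,\frac14,\frac14$. Put $N=2$ if $\min(X_1,X_2)=0$, and $N=3$ otherwise. This strategy is monotonically decreasing. At level $\frac{28}{64}$, the fixed-sample tests reject when $X_1+X_2\ge3$ and when $X_1+X_2+X_3\ge4$, respectively. Hence
$$
\mathbb P\big(p_N\le\tfrac{28}{64}\big)=\tfrac{16}{64}+\tfrac{13}{64}>\tfrac{28}{64}.
$$
So a negative bias does not by itself make a fixed-sample test valid.

### 3.2 One-sided comparisons under monotonic strategies

**Theorem 3.** *Suppose the strategy is monotonically decreasing and $0<\sigma^2<\infty$.*

*(a) If $P_k$ is Gaussian, then $\mathbb P(Z\ge z\mid C)\le\bar\Phi(z)$ for every $z\in\mathbb R$.*

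*(b) For any $P_k$, and any nondecreasing $g\in C^3(\mathbb R)$ whose derivative has compact support,*
$$
\mathbb E[g(Z)\mid C]\le\mathbb E g(G)+c_g\,\mathbb E[\ell(N)\mid C],
$$
*where $c_g$ depends only on $g$.*

*(c) If $\rho<\infty$, then for every $z\in\mathbb R$ and every integer $m\ge1$,*
$$
\mathbb P(C,\ N\ge m,\ Z\ge z)\le\mathbb P(C)\,\bar\Phi(z)+\frac{c(z)\,\rho}{\sqrt m},
$$
*where $c(z)$ depends only on $z$.*

Part (a) is an equality for nonadaptive strategies. The order $m^{-1/2}$ in (c) cannot be improved: for symmetric $\pm1$ rewards and an even fixed sample size $m$, we have $\mathbb P(Z\ge0)-\frac12\sim(2\pi m)^{-1/2}$. No upper bound on $N$ or on its moments is needed.

The next theorem has no error terms. Let $\psi(\lambda)=\log\mathbb Ee^{\lambda(X_1-\mu)}$ and $\psi^*(y)=\sup_{\lambda\ge0}\{\lambda y-\psi(\lambda)\}$.

**Theorem 4.** *Suppose the strategy is monotonically decreasing.*

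*(a) Let $h:\mathbb R^r\to\mathbb R$ be symmetric, nondecreasing in each argument and $P_k^{\otimes r}$-integrable. Let $U_n$ be the average of $h$ over all $r$-subsets of $X_1,\dots,X_n$. If $N\ge r$ on $C$, then $\mathbb E[U_N\mid C]$ exists in $[-\infty,\infty)$ and*
$$
\mathbb E[U_N\mid C]\le\mathbb E h(X_1,\dots,X_r).
$$

*(b) For every $x>0$,*
$$
\mathbb P\big(N\psi^*(\hat\mu-\mu)\ge x\mid C\big)\le e^{-x}.
$$

*(c) If $P_k$ has a log-concave density, or a log-concave mass function on $\mathbb Z$, then $\mathbb P(p_N\le\alpha\mid C)\le\alpha$ for every $\alpha\in(0,1)$.*

For a monotonically increasing strategy, apply both theorems to the rewards $-X_i$. This reverses the sign of the bias and gives the same bounds for the lower tail.

Part (a) with $r=1$ and $h(x)=x$ is Theorem 7 of Shin et al. (2019), without its condition on $\mathbb EN$. For general $h$ with $r=1$ it is the theorem of Shin et al. (2020). Taking $r=2$ covers, for instance, the one-sample Wilcoxon statistic.

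For a sub-Gaussian arm with variance proxy $s^2$, part (b) gives
$$
\mathbb P\Big(\hat\mu-\mu\ge s\sqrt{2x/N}\ \Big|\ C\Big)\le e^{-x},\qquad \mathbb E\big[N(\hat\mu-\mu)_+^2\mid C\big]\le2s^2 .
$$
Part (c) covers Bernoulli, Poisson and exponential arms. In particular, the Clopper–Pearson lower bound keeps its coverage. Example 2 shows that log-concavity cannot simply be dropped.

## 4 Consequences for bandit algorithms

**Corollary 5.** *Fix $P_k$ with $0<\sigma^2<\infty$. Consider a sequence of monotonically decreasing strategies for which $N\to\infty$ in probability conditionally on $C$. Then*
$$
\limsup\ \sup_z\big\{\mathbb P(Z\ge z\mid C)-\bar\Phi(z)\big\}\le0 .
$$
*If also $\inf\mathbb P(C)>0$ and $\hat\sigma^2$ is the sample variance, then for every $z$,*
$$
\liminf\ \mathbb P\big(\mu>\hat\mu-z\hat\sigma/\sqrt N\mid C\big)\ge1-\bar\Phi(z).
$$

The following criterion is a version of the optimism results of Nie et al. (2018) and Shin et al. (2019, Fact 3). We prove the cases we use.

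**Proposition 6.** *After a fixed initialization, suppose the algorithm pulls the arm with the largest index, breaking ties by a fixed order. Suppose each arm's index is nondecreasing in that arm's observed rewards, and that either*

*(i) each index is a function only of its own arm's observed sample, or*

*(ii) $K=2$, and each index is a function of that sample, the time and the seeds.*

*Then $N_k(T)$ is nondecreasing in each $X_i$, for every fixed horizon $T$.*

These strategies are therefore monotonically decreasing, with $C$ the whole space, provided arm $k$ is pulled at least once. Case (i) includes the greedy rule, UCB with a fixed confidence level, and MOSS with a known horizon, for any $K$. Case (ii) includes two-armed UCB1, $\epsilon$-greedy, and Gaussian or Beta–Bernoulli Thompson sampling.

For Gaussian arms, each of these algorithms leaves the lower bound $\hat\mu-z\sigma/\sqrt N$ valid at every horizon, even when arms are tied. A union bound over the $K$ arms extends this to any data-dependent choice of arm.

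The lil'UCB algorithm is monotonically increasing with $C=\{\kappa=k\}$ (Shin et al., 2019, Corollary 8). So, for Gaussian arms, the upper bound $\hat\mu+z\sigma/\sqrt N$ for the reported arm has coverage at least $1-\bar\Phi(z)$, conditionally on which arm is reported.

## 5 Summary

The condition that fixes the sign of the bias also preserves one side of classical inference. It does so exactly for Chernoff bounds and for log-concave arms, and asymptotically whenever the variance is finite.

Three questions remain open here. We have not shown that $c(z)$ in Theorem 3(c) can be taken independent of $z$. We do not know whether the z-statistics of all arms are jointly dominated by independent normal variables. Finally, Theorem 4(a) does not cover the sample variance, whose kernel is not monotone.

## Appendix A. Index rules are optimistic

*Proof of Proposition 6.* Raise one entry of column $k$, and mark the resulting run with primes. We show by induction that $N_k'(t)\ge N_k(t)$. Only the case $N_k'(t)=N_k(t)$ needs an argument.

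In that case the other arms have the same total count in both runs. They also have the same individual counts. This is immediate if $K=2$. In case (i), each of their pulls goes to the largest index among them, so their order of play depends neither on arm $k$ nor on the time.

The other indices therefore agree in the two runs, while the index of arm $k$ is at least as large in the primed run. If the original run pulls arm $k$ next, so does the primed run. ∎

## Appendix B. Proofs

### B.1 Two lemmas

Write $S_n=X_1+\dots+X_n$ and
$$
A_n=C\cap\{N\le n\}=\{\mathbf 1_C/N\ge1/n\}.
$$
Then $A_n\uparrow C$, and $\mathbf 1_{A_n}$ is nonincreasing in each $X_i$. A run with $N\le n$ never reads $X_{n+1},X_{n+2},\dots$, so $A_n$ is determined by $W,X_1,\dots,X_n$.

Harris's inequality says that a nonincreasing and a nondecreasing function of independent variables have nonpositive covariance. Applied conditionally on $W$, it gives
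$$
\mathbb E[\mathbf 1_{A_n}f]\le\mathbb P(A_n)\,\mathbb Ef \tag{1}
$$
for every integrable, coordinatewise nondecreasing $f=f(X_1,\dots,X_n)$.

**Lemma 7.** *For integrable variables $f_n$ and integers $m\le M$,*
$$
\mathbb E[\mathbf 1_{A_M}f_{N\vee m}]=\mathbb E[\mathbf 1_{A_M}f_M]+\sum_{n=m}^{M-1}\mathbb E[\mathbf 1_{A_n}(f_n-f_{n+1})].
$$

*Proof.* On $A_M$ we have $f_{N\vee m}-f_M=\sum_{n=m}^{M-1}\mathbf 1\{N\le n\}(f_n-f_{n+1})$. ∎

The second lemma is a form of the resampling argument in Shin et al. (2019).

**Lemma 8.** *Let $i\le n$, and let $w=w(X_1,\dots,X_{n+1})$ be integrable. Suppose that $w$ changes sign when $X_i$ and $X_{n+1}$ are exchanged, and that $w\ge0$ when $X_i\ge X_{n+1}$. Then $\mathbb E[\mathbf 1_{A_n}w]\le0$.*

*Proof.* Let $A_n'$ be the event $A_n$ evaluated with $X_{n+1}$ in place of $X_i$. By exchangeability, $2\mathbb E[\mathbf 1_{A_n}w]=\mathbb E[(\mathbf 1_{A_n}-\mathbf 1_{A_n'})w]$. The last integrand is nonpositive. ∎

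### B.2 Proofs of Theorem 4 and Theorem 3(a)

*Part (a).* Let $U_n^{(i)}$ be $U_n$ with $X_i$ replaced by $X_{n+1}$. A U-statistic is the average of its leave-one-out versions, so
$$
U_n-U_{n+1}=\frac1{n+1}\sum_{i\le n}\big(U_n-U_n^{(i)}\big).
$$
Lemma 8 applies to each summand. Lemma 7 with $m=r$, together with (1), gives $\mathbb E[\mathbf 1_{A_M}U_N]\le\mathbb P(A_M)\mathbb Eh$.

The same bound for the kernel $h_+$, and monotone convergence, show that $\mathbf 1_CU_N$ has an integrable positive part. Now let $M\to\infty$.

*Part (b).* We may take $\mu=0$. Let $\lambda_1\ge\lambda_2\ge\dots>0$ satisfy $\psi(\lambda_n)<\infty$, and put $f_n=\exp\{\lambda_nS_n-n\psi(\lambda_n)\}$. Let $\mathbb P_\lambda$ denote the law under which $X_1,\dots,X_n$ are exponentially tilted by $\lambda$. Then
$$
\mathbb E[\mathbf 1_{A_n}(f_n-f_{n+1})]=\mathbb P_{\lambda_n}(A_n)-\mathbb P_{\lambda_{n+1}}(A_n)\le0,
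$$
because the tilted laws increase stochastically with $\lambda$. Lemma 7 and (1) give $\mathbb E[\mathbf 1_Cf_N]\le\mathbb P(C)$.

Take a nonempty finite set $\Lambda\subset\{\lambda>0:\psi(\lambda)<\infty\}$. If there is none, the claim is trivial. Let $\lambda_n$ minimize $(\psi(\lambda)+x/n)/\lambda$ over $\Lambda$. Adding the optimality inequalities for $n$ and $n+1$ gives
$$
\Big(\frac xn-\frac x{n+1}\Big)\Big(\frac1{\lambda_n}-\frac1{\lambda_{n+1}}\Big)\le0,
$$
so $\lambda_n\ge\lambda_{n+1}$. By the choice of $\lambda_n$, the event $\max_{\lambda\in\Lambda}\{\lambda S_n-n\psi(\lambda)\}>x$ equals $\{f_n>e^x\}$. By Markov's inequality, its conditional probability at $n=N$ is at most $e^{-x}$.

Let $\Lambda$ increase to a dense subset of the interval $\{\lambda>0:\psi(\lambda)<\infty\}$, on which $\psi$ is continuous. This proves (b) with "$>x$" in the event. A left limit in $x$ gives "$\ge x$".

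*Part (c).* We use Efron's (1965) theorem. For independent log-concave variables, continuous or integer-valued, the conditional expectation of a bounded coordinatewise monotone function given their sum is monotone in the same direction. Hence $a(s)=\mathbb P(A_n\mid S_n=s)$ has a nonincreasing version.

Put $c_n=\inf\{s:\mathbb P(S_n>s)\le\alpha\}$ and $\varphi_n(s)=\mathbf 1\{s>c_n\}+\gamma_n\mathbf 1\{s=c_n\}$. Here $\gamma_n\in[0,1]$ is the largest value for which $\mathbb E\varphi_n(S_n)=\alpha$. Then $f_n=\varphi_n(S_n)\ge\mathbf 1\{p_n\le\alpha\}$.

The function $d(s)=\varphi_n(s)-\mathbb E\varphi_{n+1}(s+X_1)$ is nonnegative for $s>c_n$ and nonpositive for $s<c_n$, and $\mathbb Ed(S_n)=0$. Therefore
$$
\mathbb E[\mathbf 1_{A_n}(f_n-f_{n+1})]=\mathbb E\big[(a(S_n)-a(c_n))\,d(S_n)\big]\le0 .
$$
Lemma 7 and (1) give $\mathbb E[\mathbf 1_Cf_N]\le\alpha\mathbb P(C)$, which proves (c).

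For a Gaussian arm, $p_N=\bar\Phi(Z)$. This proves Theorem 3(a). ∎

### B.3 Proofs of Theorem 3(b) and Corollary 5

From now on $\mu=0$ and $\sigma=1$, and $X,X'$ are fresh independent rewards. In this subsection, implied constants depend only on $g$.

Let $\tau_n=\mathbb E[X^2;|X|\le\sqrt n]$, so that $1-\tau_n\le\ell(n)$. Let $m$ be the first $n$ with $\tau_n\ge\frac12$. For $n\ge m$, put $B_n=\sqrt{n\tau_n}$, $y=S_n/B_n$, $f_n=g(y)$, and
$$
e_n=\mathbb E\min\big(|X|^3n^{-3/2},\,|X|n^{-1/2}\big),\qquad \eta_n=e_n+n^{-3/2}+\tau_{n+1}-\tau_n .
$$
We first note that
$$
\sum_{n\ge j}\eta_n=O(\ell(j)). \tag{2}
$$
Indeed, for fixed $X$, the series defining $\sum_{n\ge j}e_n$ is at most $3|X|^3/\sqrt j$ if $|X|\le\sqrt j$, and at most $5X^2$ otherwise. Also $\ell(j)\ge j^{-1/2}\mathbb E[X^2\min(1,|X|)]\ge\frac38j^{-1/2}$.

Use Taylor's formula on $\{|X|\le\sqrt n\}$, bounded derivatives on its complement, and $\mathbb EX=0$. Uniformly in $t\in\mathbb R$ and $B\ge\sqrt{n/2}$, this gives
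$$
\mathbb Eg(t+X/B)=g(t)+\frac{\tau_ng''(t)}{2B^2}+O(e_n),\qquad
\mathbb E[Xg'(t+X/B)]=\frac{\tau_ng''(t)}{B}+O(\sqrt n\,e_n). \tag{3}
$$
Next, $\log(B_{n+1}/B_n)=\frac1{2n}+O(n^{-2}+\tau_{n+1}-\tau_n)$. Since $g'$ has compact support, the first two derivatives of $r\mapsto g(ye^{-r})$ and the first derivative of $r\mapsto g''(ye^{-r})$ are bounded uniformly in $y$. The first formula in (3) therefore yields
$$
f_n-\mathbb E[f_{n+1}\mid X_1,\dots,X_n]=\frac{yg'(y)-g''(y)}{2n}+O(\eta_n). \tag{4}
$$

Now put
$$
w=\frac{g'(S_{n+1}/B_n)}{2nB_n}\sum_{i\le n}(X_i-X_{n+1}).
$$
Lemma 8 gives $\mathbb E[\mathbf 1_{A_n}w]\le0$. Since $g'$ is bounded and $t\mapsto tg'(t)$ is Lipschitz, we have $y\,\mathbb E g'(y+X/B_n)=yg'(y)+O(n^{-1/2})$ for each fixed $y$. With the second formula in (3), this shows that $\mathbb E[w\mid X_1,\dots,X_n]$ also equals the right side of (4). Hence
$$
\mathbb E[\mathbf 1_{A_n}(f_n-f_{n+1})]\le c_g\,\mathbb P(A_n)\,\eta_n .
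$$
Apply Lemma 7, (1) and (2), and let $M\to\infty$. The central limit theorem gives $\mathbb Ef_M\to\mathbb Eg(G)$, so
$$
\mathbb E[\mathbf 1_Cf_{N\vee m}]\le\mathbb P(C)\,\mathbb Eg(G)+O\big(\mathbb E[\mathbf 1_C\ell(N)]\big).
$$
Finally, $|g(Z)-f_{N\vee m}|=O(\ell(N))$. If $N\ge m$, this holds because $f_N=g(Z/\sqrt{\tau_N})$. If $N<m$, it holds because $\ell(N)>\frac12$. This proves Theorem 3(b). ∎

*Proof of Corollary 5.* We have $\mathbb E[\ell(N)\mid C]\to0$. Apply Theorem 3(b) with $\mathbf 1_{[z,\infty)}\le g\le\mathbf 1_{[z-\varepsilon,\infty)}$, and let $\varepsilon\downarrow0$. This gives the first claim for each $z$. Monotonicity in $z$ and a finite grid make it uniform.

By the strong law, the variance of the first $n$ rewards tends to $\sigma^2$ almost surely. When $\inf\mathbb P(C)>0$, it follows that $\hat\sigma\to\sigma$ in conditional probability. This gives the second claim. ∎

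### B.4 Proof of Theorem 3(c)

Ordinary smoothing of the threshold loses too much, because the strategy may stop just above it. We instead smooth only below the threshold, using a kernel built from the sample. The resulting increments match terms covered by Lemma 8, up to summable errors. The kernels are in the spirit of Stein (1986) and Goldstein and Reinert (1997).

In this subsection, $\lesssim$ and $O(\cdot)$ hide constants depending only on $z$. Recall that $\rho\ge1$. We may assume $m\ge\max(2,\rho^2)$, since otherwise the claim is trivial. Throughout, $n\ge m$ and $Z_n=S_n/\sqrt n$.

**Step 0: notation.** Fix a smooth nondecreasing $g_0$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Put $g(u)=g_0(u/\rho)$. Define the translation-invariant seminorm
$$
\|h\|=\sup_{j\ge0}\ \sup_{y\in\mathbb R}\ \sqrt{j+1}\ \mathbb E|h(y+S_j)|.
$$
By the classical Berry–Esseen theorem, $S_j$ lies in any given interval of length $\rho$ with probability $O(\rho/\sqrt{j+1})$. Thus $\|g'\|+\|g''\|\lesssim1$.

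Convolution with a signed measure multiplies the seminorm by at most the total variation of that measure. For any family of functions $h_x$ and any $y$, conditioning on $X_i$ in the $i$-th term gives
$$
\mathbb E\Big|\sum_{i\le n}h_{X_i}(y+S_n)\Big|\le\sqrt n\ \mathbb E\|h_X\|. \tag{5}
$$

For $x\in\mathbb R$, let $\Delta=(X'-x)_+$, $v(x)=\mathbb E\Delta^2$ and $q(x)=\rho(1+x^2)+|x|^3$. Then $\mathbb Ev(X)=1$, $v(x)\le1+x^2$ and $\mathbb Eq(X)=3\rho$. Since $|v'(x)|=2\mathbb E\Delta\le2(1+|x|)$,
$$
|v(x)-v(x')|\le2|x-x'|(1+|x|+|x'|). \tag{6}
$$
Define convolution operators
$$
\begin{aligned}
H_xh(u)&=\mathbb E\Big[\Delta\int_0^\Delta h(u+t)\,dt\Big],\\
I_xh(u)&=\mathbb E\Big[\Delta\int_0^\Delta(\Delta-t)\,h(u+t)\,dt\Big],\\
L_xh(u)&=\mathbb E\Big[(v(X')-v(x))\int_0^\Delta h(u+t)\,dt\Big].
\end{aligned}
$$
The kernel of $H_x$ is nonnegative, is supported on $[0,\infty)$, and has mass $v(x)$. The kernels of $I_x$ and $L_x$ have total variation $O(q(x))$, by (6) in the case of $L_x$.

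Let $H,I,L,V,Q$ be the sums over $i\le n$ of $H_{X_i},I_{X_i},L_{X_i},v(X_i),q(X_i)$. We add a subscript $n$ when needed. Integration by parts gives
$$
Hh=Vh+Ih'. \tag{7}
$$
Put
$$
J=I+L,\qquad \omega=\frac1{\max(V,n/2)}\le\frac2n,\qquad \lambda=\frac{z\sqrt{n+1}}n,
$$
$$
F=(H+\lambda J)g,\qquad f_n=\omega F(S_n-z\sqrt n).
$$

**Step 1: $f_n$ nearly majorizes the indicator.** Let $E_m$ be the event that $V_n<(n+1)/2$ for some $n\ge m$. On $E_m$, the reverse martingale $V_n/n-1$ exceeds $\frac14$ in absolute value at some $n\ge m$.

The von Bahr–Esseen inequality states that $\mathbb E|\sum\zeta_i|^p\le2\sum\mathbb E|\zeta_i|^p$ for independent centered $\zeta_i$ and $1\le p\le2$. Combined with Doob's maximal inequality, it gives
$$
\mathbb P(E_m)\le8\,\mathbb E|V_m/m-1|^{3/2}\lesssim\rho/\sqrt m. \tag{8}
$$
We always have $Hg\ge0$, and $Hg=V$ on $[0,\infty)$. Also $|\omega\lambda Jg|\lesssim Q_nn^{-3/2}$. Hence, for all $n\ge m$,
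$$
\mathbf 1\{Z_n\ge z\}\le f_n+\Gamma,\qquad
\Gamma=\mathbf 1_{E_m}+c(z)\Big(Q_mm^{-3/2}+\sum_{i>m}q(X_i)\,i^{-3/2}\Big), \tag{9}
$$
and $\mathbb E\Gamma\lesssim\rho/\sqrt m$.

By (7),
$$
\omega F=\omega Vg+\omega Ig'+\omega\lambda Jg. \tag{10}
$$
Here $\omega V=1$ off $E_n$, and $g$ differs from $\mathbf 1_{[0,\infty)}$ only on $[-\rho,0]$. Together with (5) and (8), this gives
$$
\mathbb E\big|f_n-\mathbf 1\{Z_n\ge z\}\big|\lesssim\rho/\sqrt n. \tag{11}
$$

**Step 2: the increment of $f_n$.** Put $u=S_n-z\sqrt{n+1}$ and $\delta=z(\sqrt{n+1}-\sqrt n)=\lambda/2+O(n^{-3/2})$. Then $f_n=\omega F(u+\delta)$ and $f_{n+1}=\omega_{n+1}F_{n+1}(u+X_{n+1})$. We claim that
$$
\mathbb E\big|f_{n+1}-\omega_nF_n(u+X_{n+1})\big|\lesssim\rho n^{-3/2}. \tag{12}
$$
Write $v_+=1+v(X_{n+1})$. This variable is independent of $X_1,\dots,X_n$, and $|\omega_{n+1}-\omega_n|\le4v_+/n^2$. Compare the three terms of (10) at times $n$ and $n+1$.

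- The factor $\omega V=\min(1,2V/n)$ does not change unless $V_n<(n+1)/2$. In that case it changes by at most $2v_+/n$. Apply (8) with $n$ in place of $m$.
- The second term changes by at most $4v_+n^{-2}I_ng'+2n^{-1}I_{X_{n+1}}g'$. Condition on $X_{n+1}$, and use (5) and $\|I_xg'\|\lesssim q(x)$.
- The third term changes by $O\big(v_+n^{-5/2}Q_n+n^{-3/2}q(X_{n+1})\big)$, since $|\lambda_{n+1}-\lambda_n|\lesssim n^{-3/2}$.

Each change has expectation $O(\rho n^{-3/2})$, which proves (12).

Let $y_t=(X-t)_+$ for $t\ge0$ and $y_t=(t-X)_+$ for $t<0$. Let $Y$ have the probability density $2\mathbb Ey_t$. Then $\mathbb E|Y|=\rho/3$. Define deterministic functions
$$
b_0(s)=\tfrac12\mathbb Eg'(s+Y),\qquad b_1(s)=\tfrac12\mathbb E[g(s+Y)-g(s)].
$$
Taylor's formula gives $\mathbb Eg(s+X)-g(s)=b_0'(s)$. Also $b_1'=b_0-g'/2$.

Convolutions commute, so averaging over $X_{n+1}$ alone and expanding $F(u+\delta)$ gives
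$$
F(u+\delta)-\mathbb E_{X_{n+1}}F(u+X_{n+1})=D(u)+R(u),\qquad D=-(H+\lambda J)b_0'+\tfrac\lambda2Hg',
$$
where
$$
R=(\delta-\tfrac\lambda2)Hg'+\delta\lambda Jg'+\delta^2\int_0^1(1-t)F''(\cdot+t\delta)\,dt .
$$
The function $R$ is a sum over $i\le n$ of functions $h_{X_i}$ with $\|h_x\|\lesssim q(x)/n$. By (5), $\mathbb E|R(u)|\lesssim\rho/\sqrt n$. Since $A_n$ does not involve $X_{n+1}$, (12) yields
$$
\mathbb E[\mathbf 1_{A_n}(f_n-f_{n+1})]=\mathbb E[\mathbf 1_{A_n}\omega D(u)]+O(\rho n^{-3/2}). \tag{13}
$$

**Step 3: $D$ is nearly a sum of exchange terms.** Put $b=b_0+\lambda b_1+\lambda^2\rho$. The tail of $Y$ beyond $t$ equals $\mathbb Ey_t^2$, and $\int g'=1$. Hence
$$
b(s)=\int\mathbb E\big[y_t+\tfrac12\lambda\operatorname{sgn}(t)\,y_t^2+\lambda^2|X|^3\big]\,g'(s+t)\,dt\ \ge\ 0,
$$
because $y_t\le|X|$ and $y+\lambda^2y^3\ge2|\lambda|y^2$ for $y\ge0$.

If $g'(s+Y)\neq0$ or $g(s+Y)\ne g(s)$, then $|s|\le|Y|+\rho$. This observation and the convolution bound give
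$$
\|b_0\|+\|b_1'\|\lesssim1,\qquad \|b_1\|+\|s\,b_0(s)\|+\sup_s|s\,b_1(s)|\lesssim\rho. \tag{14}
$$
Define
$$
d(x,x')=x-x'+\lambda\big(v(x)-v(x')\big),\qquad
\Psi=\sum_{i\le n}\mathbb E_{X'}\big[d(X_i,X')\,b\big(u+(X'-X_i)_+\big)\big].
$$
Write $b(u+\Delta)=b(u)+\int_0^\Delta b'(u+t)\,dt$. Since $\sum_{i\le n}\mathbb E_{X'}d(X_i,X')=S_n+\lambda(V-n)=u+\lambda V$, we obtain
$$
\Psi=(u+\lambda V)\,b(u)-(H+\lambda L)b'(u).
$$
By (7), $Hb_1'=Vb_0+Ib_0'-\frac12Hg'$. Substituting this and expanding in $\lambda$ gives the exact identity
$$
\Psi=D(u)+u\,b(u)+\lambda^2(Vb_1-Lb_1')(u)+\lambda^3\rho V .
$$
We have $|\lambda|\lesssim n^{-1/2}$, $\mathbb E|u|\lesssim\sqrt n$ and $\mathbb EV=n$. By (5) and (14), each of the last three terms has $L^1$ norm $O(\rho/\sqrt n)$. Thus
$$
\mathbb E|\omega\Psi-\omega D(u)|\lesssim\rho n^{-3/2}. \tag{15}
$$

**Step 4: the exchange terms have the required sign.** Let $\theta=2|\lambda|(1+|x|+|x'|)$ and $\bar d=d\,\mathbf 1\{\theta\le1\}$. By (6), $\bar d$ is antisymmetric and is nonnegative when $x\ge x'$. Moreover,
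$$
|\bar d|\le2|x-x'|,\qquad |d-\bar d|\le2\theta^2|x-x'| .
$$
Let $\omega^{(i)}=1/\max(V-v(X_i),n/2)$. This does not involve $X_i$ or $X_{n+1}$, and $|\omega-\omega^{(i)}|\le4v(X_i)/n^2$.

The variable $\beta_i=b\big(u+(X_{n+1}-X_i)_+\big)$ is nonnegative. It is symmetric in $X_i$ and $X_{n+1}$, since its argument depends on them only through their maximum. Lemma 8 therefore gives
$$
\mathbb E\big[\mathbf 1_{A_n}\,\omega^{(i)}\,\bar d(X_i,X_{n+1})\,\beta_i\big]\le0 .
$$
By (14) and $\rho\le\sqrt n$, we have $\mathbb E[\beta_i\mid X_i,X_{n+1}]\lesssim n^{-1/2}$. Consequently,
$$
\mathbb E[\mathbf 1_{A_n}\omega\Psi]
\lesssim n\cdot n^{-1/2}\Big(\frac{\mathbb E|(d-\bar d)(X,X')|}{n}+\frac{\mathbb E[v(X)|X-X'|]}{n^2}\Big)
\lesssim\rho n^{-3/2}. \tag{16}
$$

**Step 5: conclusion.** By (13), (15) and (16),
$$
\mathbb E[\mathbf 1_{A_n}(f_n-f_{n+1})]\le c(z)\,\rho\,n^{-3/2}.
$$
Sum this bound in Lemma 7. Use (9) at time $N\vee m$, and use (11) and (1) at time $M$. For every $M\ge m$ we obtain
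$$
\mathbb P(A_M,\ Z_{N\vee m}\ge z)\le\mathbb P(A_M)\,\mathbb P(Z_M\ge z)+c(z)\rho/\sqrt m .
$$
Let $M\to\infty$ and apply the central limit theorem. Since $Z_{N\vee m}=Z$ on $C\cap\{N\ge m\}$, Theorem 3(c) follows. ∎
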